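\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title{Global solutions of nonlinear Fokker--Planck equation\\
for incompressible fluid near arbitrary smooth Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the diffusion coefficient $k$ is small, every smooth periodic solution of the damped Euler equations is accompanied by a smooth nonnegative solution of the nonlinear Fokker--Planck equation for incompressible fluid. The flow may be large and need not be analytic. In two dimensions this gives global solutions for all smooth initial velocity fields. The average velocity and the pressure differ from those of the Euler flow by $O(k)$ uniformly in time, and this order is exact.
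\end{abstract}

\noindent\textbf{Keywords}

\noindent Fokker--Planck equation, incompressible fluid, Euler equations, global solutions, Penrose condition

\section{Introduction}

Tanski [1] proposed the following model of a fluid of constant density whose particles feel friction and a random force:
\[
\int n\,dv=\rho=\mathrm{const},\tag{1}
\]
\[
\partial_t n+v\cdot\nabla_x n-\alpha\nabla_v\cdot(vn)-\frac1\rho\nabla p\cdot\nabla_v n=k\Delta_v n,\tag{2}
\]
where

\noindent $n(t,x,v)$ is the density of particles and $p(t,x)$ is the pressure;

\noindent $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ is the position and $v\in\mathbb R^d$ the velocity, $d\ge2$;

\noindent $\alpha>0$ measures friction and $k>0$ measures diffusion.

In [2] he solved this system in the cases $p=0$ and $\nabla p=\mathrm{const}$. In both cases the force is known in advance, so (2) is linear. The example computed there is a decaying shear flow, and the real part of its density changes sign at large velocities.

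In general (1) gives $-\Delta p=\partial_i\partial_j\int v_iv_jn\,dv$, so the force has one space derivative less than $n$. Bossy, Fontbona, Jabin and Jabir [3] constructed analytic solutions of a model of this type, for a short time and in one dimension. For $\alpha=k=0$ the system is the kinetic Euler equation. It is locally solvable for analytic data [4] and is in general ill-posed in Sobolev spaces [5]. Han-Kwan and Rousset [6] proved local Sobolev well-posedness of the related Vlasov--Benney equation under the Penrose stability condition.

The Euler equations have been derived from the Vlasov--Poisson and Vlasov--Poisson--Fokker--Planck systems in cold quasineutral limits [7--9]. Those arguments use a modulated energy and do not construct solutions of (1)--(2). The theory of monokinetic limits in [10] requires a force that gains a derivative.

Here we construct global solutions with a nontrivial pressure, close to solutions of
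\[
\partial_tu+u\cdot\nabla u+\alpha u+\nabla\bar p=0,\qquad\nabla\cdot u=0,\qquad u(0)=u_0.\tag{3}
\]
The simplest case of the result is as follows.

\medskip
\noindent\textbf{Corollary.} \emph{Let $u_0$ be smooth and divergence free. Suppose that the solution of the ordinary Euler equations with data $u_0$ is smooth for $0\le t\le1/\alpha$, which is always true if $d=2$. Let $0<\gamma<1$. Then for all sufficiently small $k$ the system (1)--(2) with initial density
\[
n(0,x,v)=\rho\Big(\frac{\alpha}{2\pi k}\Big)^{d/2}\exp\Big(-\frac{\alpha}{2k}|v-u_0(x)|^2\Big)\tag{4}
\]
has a smooth nonnegative solution for all $t\ge0$. Its average velocity $U=\rho^{-1}\int vn\,dv$ and its pressure satisfy, for every $m$,
\[
\|U-u\|_{C^m}+\|\nabla(p-\rho\bar p)\|_{C^m}\le C_m\,k\,e^{-\gamma\alpha t},\tag{5}
\]
with $C_m$ independent of $k$ and $t$.}
\medskip

The full theorem also gives uniqueness and stability, and allows profiles far from the Maxwellian. We know of no earlier construction of global solutions of (1)--(2) near large flows with nonconstant pressure gradient.

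From [6] we take the idea of reducing the loss of a derivative to a Volterra equation, which is inverted by the Penrose condition. Rescaling the velocity around a macroscopic flow is also a known device, see [11]. The new step is a pressure estimate that is uniform as $k\to0$ and can be summed over an infinite time interval.

\section{Weak diffusion solutions of nonlinear Fokker--Planck equation}

Replace $t,v,n,p$ by $\alpha t$, $v/\alpha$, $\alpha^dn/\rho$, $p/(\rho\alpha^2)$. After this
\[
\alpha=\rho=1,\qquad k=\eps^2,
\]
where $\eps^2$ is $k/\alpha^3$ in the original units. Let $(u,\bar p)$ solve (3), put $A_{ij}=\partial_ju_i$, and substitute
\[
n=\eps^{-d}F(t,x,w),\qquad w=\frac{v-u(t,x)}{\eps},\qquad p=\bar p+\eps q,\qquad b=\nabla q.\tag{6}
\]
Denote
\[
Lf=\partial_tf+(u+\eps w)\cdot\nabla_xf-\nabla_w\cdot\big((A+I)wf+\nabla_wf\big)-\nu\Delta_xf.\tag{7}
\]
The auxiliary parameter $\nu\in[0,\eps]$ is needed only to construct solutions. The terms of order $1/\eps$ in (2) cancel by (3), and (1)--(2) become, with $\nu=0$,
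\[
LF=b\cdot\nabla_wF,\qquad\int F\,dw=1.\tag{8}
\]
Let $L_0$ be $L$ with $\eps=\nu=0$. The limit profile $G$ solves the linear problem
\[
L_0G=0,\qquad G(0)=G_0.\tag{9}
\]

We fix $0<T\le\infty$ and make three assumptions. For $T=\infty$, the interval $[0,T]$ means $[0,\infty)$.

\medskip
\noindent(H1) The flow $u$ is smooth on $[0,T]$ and $\|u(t)\|_{C^m}\le C_me^{-t}$ for all $m$.

\noindent(H2) $\int G_0\,dw=1$ and $\int wG_0\,dw=0$. For some $c_0>0$, the function $G_0$ and each of its derivatives is $O(e^{-c_0|w|^2})$.

\noindent(H3) (Penrose condition.) For all $t\in[0,T]$, all $x$, all unit vectors $\ee$ and all $\operatorname{Re}\zeta\ge0$,
\[
\Phi(\zeta):=\int_0^\infty e^{-\zeta\sigma}K(\sigma)\,d\sigma\ne0,\qquad
K(\sigma):=\sigma\int e^{-i\sigma\ee\cdot w}G(t,x,w)\,dw.\tag{10}
\]

For finite $T$, (H1) means only smoothness. If $u^E$ solves the ordinary Euler equations, then
\[
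u(t,x)=e^{-t}u^E(1-e^{-t},x)
\]
solves (3). So (H1) holds with $T=\infty$ whenever $u^E$ is smooth on $[0,1]$. For $d=2$ this is true for all smooth data [12]. For $d=3$ it is true, for example, for all steady Euler flows and all data independent of one coordinate.

Condition (H3) holds whenever $G_0(x,\cdot)$ is positive and log-concave for each $x$ (APPENDIX 2). This includes the Maxwellian and all centered Gaussians with smooth covariance.

The flow stretches the velocity distribution, so we use a moving weight. Choose $a_0$ such that the operator norm of $A$ is at most $a_0e^{-t}$, and choose $\theta(0)\ge1$ with $3/(8\theta(0))<c_0$. Put
\[
\dot\theta=2-2\theta+2a_0e^{-t}\theta,\qquad W=\exp\frac{|w|^2}{8\theta(t)}.\tag{11}
\]
Then $1\le\theta\le1+Ce^{-t}$. Let $M_\theta=(2\pi\theta)^{-d/2}W^{-4}$ be the Maxwellian of variance $\theta$, and let $M=M_1$. The norms are
\[
\|f\|=\|W^2f\|_{L^2_{x,w}},\quad
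\|f\|_m^2=\sum_{|\beta|\le m}\|\partial_x^\beta f\|^2,\quad
N_m(f)^2=\sum_{|\beta|+|\mu|\le m}\|W^3\partial_x^\beta\partial_w^\mu f\|_{L^2_{x,w}}^2.\tag{12}
\]
We write $(\cdot,\cdot)$ for the scalar product of $\|\cdot\|$. A function is called \emph{regular} if it is smooth and all its norms $N_m$ are locally bounded in time.

\medskip
\noindent\textbf{Theorem.} \emph{Assume (H1)--(H3) and let $0<\gamma<1$. There is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $g_0$ be regular with
\[
\int g_0\,dw=0,\qquad\nabla\cdot\int wg_0\,dw=0,\qquad N_{3d+4}(g_0)\le\eps_0.
\]
Then (8) with $\nu=0$ has a unique regular solution $F=G+g$ on $[0,T]$ with $g(0)=g_0$ and periodic pressure. For all $m\ge1$,
\[
N_m(g(t))+\|b(t)\|_{H^{m-1}}\le C_m\big(\eps+N_{m+d+1}(g_0)\big)e^{-\gamma t}.\tag{13}
\]
Here $C_m$ depends on $g_0$ only through a bound for $N_{m+d+1}(g_0)$, and does not depend on $\eps$ or $t$. Moreover $N_m(G-M)\le C_me^{-\gamma t}$. If $G_0+g_0\ge0$, then $F\ge0$.}
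\medskip

The Corollary is the case $G_0=M$, $g_0=0$, because $U-u=\eps\int wg\,dw$ and $\nabla(p-\bar p)=\eps b$.

The proof occupies Sections 3--5. Constants are independent of $\eps$, $\nu$ and time. We write $\an w=(1+|w|^2)^{1/2}$, and $\Q$ for the orthogonal projection onto gradients in $L^2(\mathbb T^d)$. Put
\[
m_0=2d+3,\qquad\gamma'=(1+\gamma)/2.
\]

\section{Energy inequality and the limit profile}

Let $h=W^\ell f$ with $\ell=2$ or $3$, and let $\kappa=\ell/(4\theta)$. With unweighted $L^2$ norms, integration by parts gives
\begin{multline*}
\iint W^{2\ell}fLf=\frac12\frac d{dt}\|h\|_{L^2}^2+\|\nabla_wh\|_{L^2}^2+\nu\|\nabla_xh\|_{L^2}^2-\frac d2\|h\|_{L^2}^2\\
+\iint\Big[\Big(\kappa-\kappa^2-\frac{\dot\kappa}2\Big)|w|^2+\kappa Aw\cdot w\Big]h^2.
\end{multline*}
By (11) the square bracket is at least $(\kappa/\theta-\kappa^2)|w|^2$. Hence
\[
\frac12\frac d{dt}\|h\|_{L^2}^2+\|\nabla_wh\|_{L^2}^2+\frac{\ell(4-\ell)}{16\theta^2}\|wh\|_{L^2}^2+\nu\|\nabla_xh\|_{L^2}^2
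\le\frac d2\|h\|_{L^2}^2+\iint W^{2\ell}fLf.\tag{14}
\]
For $\ell=2$ the last three terms on the left add up to $D(f)+\frac d{2\theta}\|f\|^2$, where
\[
D(f)=\|\nabla_wf+wf/\theta\|^2+\nu\|\nabla_xf\|^2.\tag{15}
\]
If $\int f\,dw=0$, this identity and the Gaussian Poincar\'e inequality give
\[
\|f\|^2\le\theta D(f),\qquad\|\an wf\|^2+\|\nabla_wf\|^2\le CD(f).\tag{16}
\]

Consider the linear problem
\[
Lf=b\cdot\nabla_wF+\nabla_w\cdot R+S,\qquad\int f\,dw=\int S\,dw=0.\tag{17}
\]
We have $|(\nabla_w\cdot R,f)|\le\|R\|D(f)^{1/2}$ and $\|f\|^2\le D(f)+Ce^{-t}\|f\|^2$. So for $f_\gamma=e^{\gamma t}f$, inequality (14) yields
\[
\frac d{dt}\|f_\gamma\|^2+(1-\gamma)D(f_\gamma)\le Ce^{-t}\|f_\gamma\|^2+Ce^{2\gamma t}\big(\|R\|^2+\|S\|^2\big)+2e^{2\gamma t}(b\cdot\nabla_wF,f).\tag{18}
\]

Space derivatives obey
\[
L\partial_x^\beta g=\partial_x^\beta Lg+\nabla_w\cdot\big([\partial_x^\beta,A]wg\big)-[\partial_x^\beta,u]\cdot\nabla_xg.
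\]
If $\int g\,dw=0$ and $|\beta|\le m$, the last term has zero integral in $w$, and by (H1) and (16)
\[
\|[\partial_x^\beta,A]wg\|+\|[\partial_x^\beta,u]\cdot\nabla_xg\|\le C_me^{-t}\Big(\|g\|_m+\sum_{|\beta'|<m}D(\partial_x^{\beta'}g)^{1/2}\Big).\tag{19}
\]

Velocity derivatives and the stronger weight are recovered by the next lemma, which is proved in APPENDIX 3.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $Lg=b\cdot\nabla_wg+S$ with $b=b(t,x)$, and let $0<\gamma<1$. Suppose that
\[
N_m(g(0))\le B,\qquad\|g\|_m+\|b\|_{W^{m,\infty}}+N_m(S/\an w)\le Be^{-\gamma t}.
\]
Then $N_m(g)\le C_mB\exp(C_mB^2)\,e^{-\gamma t}$.}
\medskip

We apply these facts to the limit profile. Equation (9) preserves $\int G\,dw=1$ and $\int wG\,dw=0$, and
\[
L_0(G-M)=\nabla_w\cdot(AwM).
\]
Each derivative $\partial_x^\beta(G-M)$ therefore solves (17) with $b=0$. Use (18) with $\gamma'$ in place of $\gamma$, together with (19). Gronwall's lemma and induction on $m$ bound $e^{\gamma't}\|G-M\|_m$ and the corresponding time integrals of $D$. Lemma 1 then gives
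\[
N_m(G-M)+N_m(M-M_\theta)\le C_me^{-\gamma't},\tag{20}
\]
where the bound for the second term follows from $\theta-1\le Ce^{-t}$. In APPENDIX 2 we deduce from (20) and (H3) that, uniformly in $t,x,\ee$,
\[
|(1+\zeta)^2\Phi(\zeta)|\ge1/C\qquad(\operatorname{Re}\zeta\ge0).\tag{21}
\]

\section{Estimate of the pressure}

The last term in (18) contains one space derivative too many. The following proposition removes this loss.

\medskip
\noindent\textbf{Proposition.} \emph{There is $\eps_1>0$ with the following property. Let $0<\eps\le\eps_1$ and $0\le\nu\le\eps$. On some interval $[0,T']\subset[0,T]$, let $F$ be regular with
\[
\int F\,dw=1,\qquad N_{m_0}(F-G)\le\eps_1e^{-\gamma t}.\tag{22}
\]
If a regular $f$ and a smooth gradient $b=\nabla q$ solve (17), then on this interval
\[
e^{2\gamma t}\|f(t)\|^2+\int_0^te^{2\gamma\tau}D(f)\,d\tau\le C\|f(0)\|^2+C\int_0^te^{2\gamma\tau}\big(\|R\|^2+\|S\|^2\big)d\tau.\tag{23}
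\]}

For the proof we work on an interval $[t_0,t_1]$ with $t_1-t_0\le\delta\le1$, and put
\[
\E^2=\|f(t_0)\|^2+\int_{t_0}^{t_1}\big(\|f\|^2+\|R\|^2+\|S\|^2+\delta^2D(f)\big)dt.\tag{24}
\]
The factor $\delta^2$ is essential. Constants do not depend on $\delta$ until it is fixed at the end.

\subsection*{Equation for the pressure}

Let $j=\int wf\,dw$ and $P=\int w\otimes w\,f\,dw$. Integrating (17) in $w$ gives $\nabla\cdot j=0$. The first moment of (17) is
\[
\partial_tj+u\cdot\nabla j+(A+I)j+\eps\nabla\cdot P-\nu\Delta j+b=\int(wS-R)\,dw.\tag{25}
\]
Since $\nabla\cdot(u\cdot\nabla j)=\nabla\cdot(Aj)$, we obtain
\[
\nabla\cdot(b+\eps\nabla\cdot P+\Gamma)=0,\qquad\Gamma=2Aj+\int(R-wS)\,dw.\tag{26}
\]
Take $q$ with zero mean. Then $q$, $P$ and $\Gamma$ are bounded by $C\E$ in $L^2([t_0,t_1]\times\mathbb T^d)$.

\subsection*{Coordinates moving with the fluid}

Let $X(t,y)$ be the flow of $u$ with $X(t_0,y)=y$, and let $J=\nabla_yX$. Then $\partial_tJ=AJ$, $\det J=1$ and $\|J-I\|_{C^m}\le C_m\delta$. The map
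\[
\Psi_t(y,z)=(X(t,y),J(t,y)z)
\]
preserves volume. Write $\tilde f=f\circ\Psi_t$, and similarly for other scalar functions. For the force put $\tilde b=J^{-1}(b\circ X)$.

Equation (17) has the form $\partial_tf+\operatorname{div}_{x,w}\mathbf F=S$. In the new variables the flux is $(D\Psi_t)^{-1}(\mathbf F-f\partial_t\Psi_t)$, where $\partial_t\Psi_t=(u,Aw)$ and
\[
\mathbf F-f\partial_t\Psi_t=\big(\eps wf-\nu\nabla_xf,\ -(2A+I)wf-\nabla_wf-bF-R\big).
\]
The matrix $(D\Psi_t)^{-1}$ is block lower triangular. Its diagonal blocks are $J^{-1}$ and its lower block is $O(\delta|z|)$. Also $\nabla_z\tilde f=J^T\nabla_wf$ and $\nabla_y\tilde f=J^T\nabla_xf+O(\delta|z||\nabla_wf|)$. Therefore
\[
\K\tilde f=\tilde b\cdot\nabla_z\tilde F+\nabla_z\cdot R_1+\sqrt\nu\,\nabla_y\cdot R_2+\tilde S,\qquad
\K=\partial_t+\eps z\cdot\nabla_y-\Delta_z-\nu\Delta_y,
\]
with
\[
|R_1|+|R_2|\le C\an z^2\big(|f|+|R|+\delta|\nabla_wf|+\delta\sqrt\nu\,|\nabla_xf|\big)\circ\Psi_t.
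\]

Let $\omega(t,y,z)$ be a multiplier such that $\omega$, $\partial_t\omega$ and the derivatives of $\omega$ in $(y,z)$ up to second order are $O(\an z^4\tilde W^{3/2})$. We have
\[
\K(\omega\tilde f)=\omega\K\tilde f+\tilde f(\partial_t+\eps z\cdot\nabla_y+\Delta_z+\nu\Delta_y)\omega-2\nabla_z\cdot(\tilde f\nabla_z\omega)-2\nu\nabla_y\cdot(\tilde f\nabla_y\omega).
\]
The spare factor $\tilde W^{1/2}$ in our norm absorbs every power of $z$. So by (16), with new remainders $R_i$,
\[
\K(\omega\tilde f)=\omega\,\tilde b\cdot\nabla_z\tilde F+\nabla_z\cdot R_1+\sqrt\nu\,\nabla_y\cdot R_2+R_0,\tag{27}
\]
\[
\|\an z^d\omega\tilde f(t_0)\|_{L^2_{y,z}}+\sum_i\|\an z^dR_i\|_{L^2_{t,y,z}}\le C_\omega\E.\tag{28}
\]

The operator $\K$ has constant coefficients in $(t,y)$. Let $\xi\in\mathbb Z^d$ and $\eta\in\mathbb R^d$ be the Fourier variables of $y$ and $z$. For functions $a(t,y)$, $h(t,y,z)$ and $\psi(t,y,z)$ on $[t_0,t_1]$, denote
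\[
\|a\|_\pm^2=\int_{t_0}^{t_1}\sum_\xi(1+\eps|\xi|)^{\pm1}|\hat a(t,\xi)|^2dt,\qquad
\|h\|_*=\sup_\eta\Big\|\int e^{-i\eta\cdot z}h\,dz\Big\|_+,
\]
\[
[\psi]=\sum_\xi(1+\eps|\xi|)^{1/2}\sup_{t,\eta}\an\eta^{d+1}|\hat\psi(t,\xi,\eta)|.
\]
Integration by parts shows that
\[
[\psi]\le C\sup_t\sum_{|\beta|,|\mu|\le d+1}\|\partial_y^\beta\partial_z^\mu\psi\|_{L^1_{y,z}}.\tag{29}
\]
By interpolation and duality, multiplication by a function of $(t,y)$ is bounded in $\|\cdot\|_-$ by a constant times its $L^\infty_tW^{1,\infty}_y$ norm.

\medskip
\noindent\textbf{Lemma 2.} \emph{(a) If $\K h=\nabla_z\cdot R_1+\sqrt\nu\,\nabla_y\cdot R_2+R_0$, then
\[
\|h\|_*\le C\|\an z^dh(t_0)\|_{L^2}+C\sum_i\|\an z^dR_i\|_{L^2}.
\]
(b) If $\K h=a\psi$ and $h(t_0)=0$, then $\|h\|_*\le C[\psi]\,\|a\|_-$.}

\noindent\emph{(c) $\|\int\psi h\,dz\|_+\le C[\psi]\,\|h\|_*$.}
\medskip

Part (a) is a velocity averaging lemma in the spirit of [13], and part (b) is a version of the smoothing estimate of [6]. The proof is in APPENDIX 1.

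\subsection*{Freezing the profile}

Our next aim is the bound
\[
\|\tilde b\|_-\le C\E.\tag{30}
\]
Take a finite partition of unity on $\mathbb T^d$ subordinate to balls of small radius $r$, and assume $\eps\le r$. Let $\chi$ be one of its members, and let $y_*$ be the center of its ball. Put
\[
c=\chi\tilde b,\qquad G_*(z)=G(t_0,y_*,z).
\]
Constants that may depend on $r$ are written $C_r$.

First, $c$ is almost a gradient. Since $\nabla_y\tilde q=J^TJ\tilde b$,
\[
c=\nabla(\chi\tilde q)-\tilde q\,\nabla\chi+\chi(I-J^TJ)\tilde b,
\]
and hence
\[
\|c-\Q c\|_-\le C_r\big(\E+\delta\|\tilde b\|_-\big).\tag{31}
\]

Second, we localize (26). Put $\tilde P=\int z\otimes z\,\tilde f\,dz=J^{-1}(P\circ X)J^{-T}$. The map $X$ preserves volume, so (26) says that
\[
V=\tilde b+\eps\nabla_y\cdot\tilde P+\tilde\Gamma
\]
is divergence free, for some $\tilde\Gamma$ with $\|\tilde\Gamma\|_{L^2_{t,y}}\le C\E$. The bounds for $q$ and $P$ give $\|V\|_{L^2_tH^{-1}_y}\le C\E$. As $\Q(\chi V)=\nabla\Delta^{-1}(\nabla\chi\cdot V)$, it follows that
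\[
\big\|\Q\big(c+\eps\nabla_y\cdot(\chi\tilde P)\big)\big\|_{L^2_{t,y}}\le C_r\E.\tag{32}
\]

Third, we use (27) with $\omega=\chi\pi$, where $\pi(z)$ is $1$ or $z_iz_l$. Let $\chi_1$ equal $1$ on the support of $\chi$, vanish outside the ball of radius $2r$, and satisfy $|\partial^\beta\chi_1|\le C_\beta r^{-|\beta|}$. The force term in (27) is
\[
c\cdot\pi\nabla_zG_*+c\cdot\psi,\qquad\psi=\chi_1\pi\nabla_z(\tilde F-G_*).
\]
We claim that
\[
[\psi]\le Cr+C_r(\delta+\eps_1).\tag{33}
\]
To see this, write $\tilde F-G_*$ as the sum of
\[
G(t_0,y,z)-G_*(z),\qquad\tilde G(t,y,z)-G(t_0,y,z),\qquad\tilde F-\tilde G.
\]
For the first part $\psi_1$ of $\psi$, we have $\|\partial_y^\beta\partial_z^\mu\psi_1\|_{L^1}\le Cr^{d+1-|\beta|}$. Thus
\[
\an\eta^{d+1}|\hat\psi_1|\le Cr^{d+1}(1+r|\xi|)^{-d-1},
\]
and $[\psi_1]\le Cr$ because $\eps\le r$. The second part contributes $C_r\delta$ by (29), since (9) and (20) bound $\partial_t\tilde G$ with all derivatives. The third contributes $C_r\eps_1$ by (29) and (22). This proves (33).

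\subsection*{Solution of the Volterra equations}

Denote
\[
\mathcal B=\big(r+C_r(\delta+\eps_1)\big)\|c\|_-+C_r\big(\E+\delta\|\tilde b\|_-\big).
\]
By Lemma 2(a),(b) and (28), (31), (33), the function $\chi\pi\tilde f$ differs by at most $C\mathcal B$, in the norm $\|\cdot\|_*$, from the solution of
\[
\K h=\Q c\cdot\pi\nabla_zG_*,\qquad h(t_0)=0.
\]
The constant in front of $\mathcal B$ does not depend on $r$.

For $\xi\ne0$ put $\ee=\xi/|\xi|$, $\lambda=\eps|\xi|$ and $c_\xi=\ee\cdot\hat c(t,\xi)$. Let $K$ and $\Phi$ be the functions (10) for $G_*$ and $\ee$. At $\eta=\sigma\ee$, the Fourier transforms of $\ee\cdot\nabla G_*$ and $(z\cdot\ee)^2\,\ee\cdot\nabla G_*$ are $iK(\sigma)$ and $-iK''(\sigma)$. So formula (AP1-1), taken at $\eta=0$, gives
\[
0=\widehat{\textstyle\int\chi\tilde f\,dz}\simeq i\int_0^{t-t_0}e^{-\nu|\xi|^2\tau-\lambda^2\tau^3/3}K(\lambda\tau)\,c_\xi(t-\tau)\,d\tau,
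\]
\[
\ee\cdot\widehat{\chi\tilde P}\,\ee\simeq-i\int_0^{t-t_0}e^{-\nu|\xi|^2\tau-\lambda^2\tau^3/3}K''(\lambda\tau)\,c_\xi(t-\tau)\,d\tau.
\]
Here $\simeq$ means equality up to an error at most $C\mathcal B$ in $\|\cdot\|_+$. Multiply both relations by $i\lambda$. The errors are then at most $C\mathcal B$ in $\|\cdot\|_-$.

We may drop the factor $e^{-\lambda^2\tau^3/3}$. Indeed, it differs from $1$ by at most $\delta(\lambda\tau)^2$, and $\sigma^2(|K|+|K''|)$ is integrable. By Young's inequality the cost is $C\delta\|c\|_-$.

Finally, (32) controls $c_\xi+i\lambda\,\ee\cdot\widehat{\chi\tilde P}\,\ee$. We conclude that the functions
\[
Y_0=\int_0^{t-t_0}e^{-\nu|\xi|^2\tau}\lambda K(\lambda\tau)\,c_\xi(t-\tau)\,d\tau,\qquad
Y_2=c_\xi+\int_0^{t-t_0}e^{-\nu|\xi|^2\tau}\lambda K''(\lambda\tau)\,c_\xi(t-\tau)\,d\tau
\]
satisfy
\[
\|Y_0\|_-+\|Y_2\|_-\le C\mathcal B.\tag{34}
\]

Extend $c_\xi$ by zero after $t_1$ and take the Laplace transform in time, with variable $s$. Put $\zeta=(s+\nu|\xi|^2)/\lambda$. Since $K(0)=0$ and $K'(0)=1$, the maps $c_\xi\mapsto Y_0$ and $c_\xi\mapsto Y_2$ have symbols $\Phi(\zeta)$ and $\zeta^2\Phi(\zeta)$. The first vanishes at infinity and the second at zero, so we use them together:
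\[
1=\frac{3\zeta+1}{(1+\zeta)^3\Phi}\cdot\Phi+\frac{\zeta+3}{(1+\zeta)^3\Phi}\cdot\zeta^2\Phi.\tag{35}
\]
By (21) both fractions are holomorphic and uniformly bounded for $\operatorname{Re}s>0$. They define causal operators, which are therefore bounded on $L^2(t_0,t_1)$. Thus (34) gives $\|\Q c\|_-\le C\mathcal B$, and then (31) gives $\|c\|_-\le C\mathcal B$.

Choose $r$ small, and then $\delta$ and $\eps_1\le r$ small, so that the term with $\|c\|_-$ in $\mathcal B$ is absorbed. From now on $r$ is fixed. Summation over the partition gives $\|\tilde b\|_-\le C(\E+\delta\|\tilde b\|_-)$. This proves (30) for all sufficiently small $\delta$.

\subsection*{Work of the pressure}

The function $W^4\nabla_wM_\theta$ is a multiple of $w$, and $\int b\cdot j\,dx=0$. So $F$ may be replaced by $F-M_\theta$ in the last term of (18):
\[
\int_{t_0}^{t_1}(b\cdot\nabla_wF,f)\,dt=\int_{t_0}^{t_1}\!\!\int\tilde b\cdot\Big(\int\phi\,h\,dz\Big)dy\,dt,
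\]
where
\[
h=\tilde W^{3/2}\tilde f,\qquad\phi=\tilde W^{5/2}\nabla_z(\tilde F-\tilde M_\theta).
\]
The norm $N_{m_0}$ carries the weight $W^3$. Hence (20), (22) and (29) give
\[
[\phi]\le Ce^{-\gamma t_0},\qquad[\tilde W^{3/2}\nabla_z\tilde F]\le C.
\]
Apply (27) with $\omega=\tilde W^{3/2}$. Lemma 2(a),(b) and (30) give $\|h\|_*\le C\E$. By Lemma 2(c) and (30),
\[
\Big|\int_{t_0}^{t_1}(b\cdot\nabla_wF,f)\,dt\Big|\le Ce^{-\gamma t_0}\E^2.\tag{36}
\]

The function $f_\gamma$ solves (17) with $b,R,S$ replaced by $e^{\gamma t}b$, $e^{\gamma t}R$, $e^{\gamma t}(S+\gamma f)$. So (36) applies to it. Put $\mathcal R=e^{\gamma t}(\|R\|+\|S\|)$ and integrate (18):
\begin{multline*}
\|f_\gamma(t_1)\|^2+(1-\gamma)\int_{t_0}^{t_1}D(f_\gamma)\le\|f_\gamma(t_0)\|^2+C\int_{t_0}^{t_1}\mathcal R^2\\
+C_1e^{-\gamma t_0}\Big(\|f_\gamma(t_0)\|^2+\int_{t_0}^{t_1}\big(\|f_\gamma\|^2+\delta^2D(f_\gamma)\big)\Big).
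\end{multline*}
Fix $\delta$ so that also $C_1\delta^2\le(1-\gamma)/2$. Gronwall's lemma in $t_1$ gives
\[
\|f_\gamma(t_1)\|^2+\frac{1-\gamma}2\int_{t_0}^{t_1}D(f_\gamma)\le\exp\big(2C_1e^{-\gamma t_0}\big)\|f_\gamma(t_0)\|^2+C\int_{t_0}^{t_1}\mathcal R^2.
\]
Iterate over $t_0=0,\delta,2\delta,\dots$. The product of the exponential factors converges, and we obtain (23). The Proposition is proved.

\section{Construction of the solutions}

Let $0<\nu\le\eps\le\eps_1$. By APPENDIX 4, problem (8) has a regular local solution $F=G+g$, which continues as long as $N_{m_0}(g)$ stays bounded. The difference $g$ solves
\[
Lg=b\cdot\nabla_wF+S_0,\qquad S_0=-\eps w\cdot\nabla_xG+\nu\Delta_xG.\tag{37}
\]
Here $\int S_0\,dw=0$. By (20) and (26),
\[
\|S_0\|_m+N_m(S_0/\an w)\le C_m\eps e^{-\gamma't},\qquad
\|b\|_{H^{m-1}}\le C_m\big(\|g\|_m+\eps e^{-\gamma't}\big).\tag{38}
\]

Take $\eps_0<\eps_1$ and consider the largest interval on which (22) holds. On this interval, Sobolev embedding gives
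\[
\|b\|_{L^\infty}+\|W^2\nabla_xg\|_{L^\infty_xL^2_w}\le Ce^{-\gamma t}.
\]
For $|\beta|\le m$, the function $\partial_x^\beta g$ solves (17) with the gradient $\partial_x^\beta b$ and the sources
\[
R=[\partial_x^\beta,A]wg+\partial_x^\beta(bF)-(\partial_x^\beta b)F,\qquad
S=\partial_x^\beta S_0-[\partial_x^\beta,u]\cdot\nabla_xg.
\]
For $\beta\neq0$, the Leibniz rule and (20) bound $\|\partial_x^\beta(bG)-(\partial_x^\beta b)G\|$ by $C_me^{-\gamma't}\|b\|_{H^{m-1}}$. Moser's commutator inequality [12] gives
\[
\|\partial_x^\beta(bg)-(\partial_x^\beta b)g\|\le C_m\big(\|b\|_{L^\infty}\|g\|_m+\|b\|_{H^{m-1}}\|W^2\nabla_xg\|_{L^\infty_xL^2_w}\big).
\]
Together with (19) and (38), this yields
\[
\|R\|+\|S\|\le C_m\Big(e^{-\gamma t}\|g\|_m+\eps e^{-\gamma't}+\sum_{|\beta'|<m}D(\partial_x^{\beta'}g)^{1/2}\Big).
\]

Denote $E_{-1}=0$ and
\[
E_m(t)=e^{2\gamma t}\|g\|_m^2+\sum_{|\beta|\le m}\int_0^te^{2\gamma\tau}D(\partial_x^\beta g)\,d\tau.
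\]
Since $\gamma'>\gamma$, the Proposition gives
\[
E_m(t)\le C_m\Big(\|g_0\|_m^2+\eps^2+E_{m-1}(t)+\int_0^te^{-2\gamma\tau}E_m\,d\tau\Big).
\]
By Gronwall's lemma and induction on $m$,
\[
\|g(t)\|_m\le C_m(\eps+\|g_0\|_m)e^{-\gamma t}.\tag{39}
\]

Now apply Lemma 1 to (37), with $S=b\cdot\nabla_wG+S_0$. As $\|b\|_{W^{m,\infty}}\le C\|b\|_{H^{m+d}}$, estimates (38) and (39) allow us to take $B=C_m(\eps+N_{m+d+1}(g_0))$. This is (13).

For $m=m_0$ we have $m+d+1=3d+4$, so $N_{m_0}(g)\le C\eps_0e^{-\gamma t}$. If $\eps_0$ is small, this is at most $\frac12\eps_1e^{-\gamma t}$. By continuity, the solution exists and satisfies (13) on all of $[0,T]$.

These bounds are uniform in $\nu$, and the equation bounds the time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges locally with all derivatives as $\nu\to0$. The velocity moments converge because of the weight. The limit solves (8) with $\nu=0$ and satisfies (13).

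If $F(0)\ge0$, apply (14) with $\ell=2$ to the negative part of $F$. Since $b$ is bounded, Gronwall's lemma shows that this part stays zero.

Finally, let $(F',b')$ be another regular solution with the same data. By (26), $b'$ is locally bounded in time with values in $L^\infty$. The difference $f=F-F'$ solves (17) with the gradient $b-b'$, $R=b'f$ and $S=0$. On each finite interval (23) gives $\|f(t)\|^2\le C\int_0^t\|f\|^2d\tau$, so $f=0$. The Theorem is proved.

\section{Average velocities}

Let $g_0=0$. The average velocity is $U=u+\eps j$, where $j=\int wg\,dw$. By (9), the tensor $\Sigma=\int w\otimes w\,G\,dw$ solves the closed equation
\[
\partial_t\Sigma+u\cdot\nabla\Sigma+A\Sigma+\Sigma A^T=2(I-\Sigma).\tag{40}
\]
Define $(u^{(1)},p^{(1)})$ by
\[
\partial_tu^{(1)}+u\cdot\nabla u^{(1)}+(A+I)u^{(1)}+\nabla p^{(1)}=-\nabla\cdot\Sigma,\qquad\nabla\cdot u^{(1)}=0,\qquad u^{(1)}(0)=0.\tag{41}
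\]
By (25), the pair $(j-\eps u^{(1)},\,q-\eps p^{(1)})$ solves the same system with right side $-\eps\nabla\cdot\int w\otimes w\,g\,dw$. By (13) this is $O(\eps^2e^{-\gamma t})$ in every $H^m$. The usual energy estimate for (41) gives
\[
\frac d{dt}\|j-\eps u^{(1)}\|_{H^m}\le(-1+C_me^{-t})\|j-\eps u^{(1)}\|_{H^m}+C_m\eps^2e^{-\gamma t}.
\]
The pressure is recovered as in (26). Since $k=\eps^2$, we get
\[
\boxed{\ \|U-u-ku^{(1)}\|_{H^m}+\|\nabla(p-\bar p-kp^{(1)})\|_{H^m}\le C_mk^{3/2}e^{-\gamma t}.\ }\tag{42}
\]

For the data (4) we have $\Sigma=I-t(A+A^T)+O(t^2)$, and therefore
\[
u^{(1)}=\tfrac12t^2\Delta u_0+O(t^3).
\]
So the order $k$ in (5) is exact for every nonconstant $u_0$.

For a shear flow $u=e^{-t}V(x_2)\ee_1$ with these data, (40) and (41) give
\[
\Sigma_{12}=-(e^{-t}-e^{-2t})V',\qquad u^{(1)}=e^{-t}(t-1+e^{-t})V''\ee_1.\tag{43}
\]
The term $te^{-t}V''$ agrees to first order in $k$ with the decay rate of the shear solution in [2]. It also shows that (5) is false for $\gamma=1$.

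For an example with nontrivial pressure, take $d=3$ and
\[
u_0=(a_1\sin x_3+a_3\cos x_2,\ a_2\sin x_1+a_1\cos x_3,\ a_3\sin x_2+a_2\cos x_1)
\]
with arbitrary amplitudes $a_i$. Here $\operatorname{curl}u_0=u_0$, so (3) is solved by $u=e^{-t}u_0$ and $\bar p=-\frac12|u|^2$. For small $k$ we obtain a global nonnegative solution of (1)--(2) with
\[
\nabla p=-\tfrac12e^{-2t}\nabla|u_0|^2+O(ke^{-\gamma t}).
\]

\section{Solutions with constant mean pressure gradient}

We return to the original units. The symmetry used in [1, 2] applies to every solution. For a constant vector $h$, put
\[
n^h(t,x,v)=n(t,x+ht,v+h),\qquad p^h(t,x)=p(t,x+ht)+\rho\alpha\,h\cdot x.\tag{44}
\]
Direct substitution shows that $(n^h,p^h)$ solves (1)--(2) whenever $(n,p)$ does.

So the Theorem also gives solutions with any prescribed constant mean pressure gradient $\rho\alpha h$. For $T=\infty$ they converge exponentially to the Maxwellian with average velocity $-h$. This is the steady state of the Poiseuille type family in [2].

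\section*{DISCUSSION}

The solutions of [2] exist because the pressure drops out of the problem. For small $k$ this restriction can be removed. Every smooth damped Euler flow is followed by an exact nonnegative kinetic solution, and this solution is stable under perturbations of its profile whose size does not depend on $k$. The first correction to the flow is given by (40)--(41).

Some limits of the result should be stated. The admissible range of $k$ depends on the data, and the solutions are not given in closed form. For $d\ge3$, global existence requires the Euler flow to be smooth up to time $1/\alpha$. Otherwise the Theorem covers every closed time interval on which the solution of (3) is smooth. Walls, and profiles that violate (H3), are not treated.

\section*{REFERENCES}

\begin{enumerate}
\item[{[1]}] I. A. Tanski. Fokker--Planck equation for incompressible fluid. arXiv:0812.2303.
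\item[{[2]}] I. A. Tanski. Two simple solutions of nonlinear Fokker--Planck equation for incompressible fluid. arXiv preprint, December 2008.
\item[{[3]}] M. Bossy, J. Fontbona, P.-E. Jabin, J.-F. Jabir. Local existence of analytical solutions to an incompressible Lagrangian stochastic model in a periodic domain. Comm. Partial Differential Equations 38 (2013), 1141--1182.
\item[{[4]}] E. Grenier. Oscillations in quasineutral plasmas. Comm. Partial Differential Equations 21 (1996), 363--394.
\item[{[5]}] D. Han-Kwan, T. T. Nguyen. Ill-posedness of the hydrostatic Euler and singular Vlasov equations. arXiv:1507.01813.
\item[{[6]}] D. Han-Kwan, F. Rousset. Quasineutral limit for Vlasov--Poisson with Penrose stable data. arXiv:1508.07600.
\item[{[7]}] Y. Brenier. Convergence of the Vlasov--Poisson system to the incompressible Euler equations. Comm. Partial Differential Equations 25 (2000), 737--754.
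\item[{[8]}] J. Barr\'e, D. Chiron, T. Goudon, N. Masmoudi. From Vlasov--Poisson and Vlasov--Poisson--Fokker--Planck systems to incompressible Euler equations: the case with finite charge. J. \'Ec. polytech. Math. 2 (2015), 247--296.
\item[{[9]}] Q. Li, X. Zhang. Combined quasi-neutral and zero-relaxation limit of Vlasov--Poisson--Fokker--Planck system. arXiv:2611.29221.
\item[{[10]}] A. Baradat, L. Ertzbischoff, D. Han-Kwan. Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659.
\item[{[11]}] A. Chertock, R. Shvydkoy, T. Teolis. Modulation of the monokinetic limit for models of collective dynamics. arXiv:2508.05478.
\item[{[12]}] A. J. Majda, A. L. Bertozzi. Vorticity and Incompressible Flow. Cambridge University Press, 2002.
\item[{[13]}] F. Golse, P.-L. Lions, B. Perthame, R. Sentis. Regularity of the moments of the solution of a transport equation. J. Funct. Anal. 76 (1988), 110--125.
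\item[{[14]}] A. Pr\'ekopa. On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) 34 (1973), 335--343.
\item[{[15]}] O. Penrose. Electrostatic instabilities of a uniform non-Maxwellian plasma. Phys. Fluids 3 (1960), 258--265.
\end{enumerate}

\section*{APPENDIX 1}

We prove Lemma 2. Shift time so that $t_0=0$. The Fourier transform turns $\K$ into $\partial_t-\eps\xi\cdot\nabla_\eta+|\eta|^2+\nu|\xi|^2$. So the solution of $\K h=S$ is
\[
\hat h(t,\xi,\eta)=\mathfrak m(t)\,\hat h(0,\xi,\eta+\eps\xi t)+\int_0^t\mathfrak m(\tau)\,\hat S(t-\tau,\xi,\eta+\eps\xi\tau)\,d\tau,\tag{AP1-1}
\]
where
\[
\mathfrak m(\tau)=\exp\Big(-\nu|\xi|^2\tau-\int_0^\tau|\eta+\eps\xi\tau'|^2d\tau'\Big).
\]

(a) Differentiating $\mathfrak m^2$, we find for $t\le1$
\[
\int_0^t\mathfrak m^2\big(1+|\eta+\eps\xi\tau|^2+\nu|\xi|^2\big)d\tau\le\tfrac32.
\]
By the Cauchy--Schwarz inequality,
\[
|\hat h(t,\xi,\eta)|^2\le C|\hat h(0,\xi,\eta+\eps\xi t)|^2+C\sum_i\int_0^t|\hat R_i(t',\xi,\eta+\eps\xi(t-t'))|^2dt'.
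\]
Functions in $H^d(\mathbb R^d)$ are bounded and have $L^2$ traces on straight lines. Thus, uniformly in $\eta$,
\[
\int_0^1|\varphi(\eta+\eps\xi\tau)|^2d\tau\le\frac{C}{1+\eps|\xi|}\|\varphi\|_{H^d}^2.\tag{AP1-2}
\]
Integrate the bound for $|\hat h|^2$ in $t$ and use (AP1-2). Multiplying by $1+\eps|\xi|$ and summing over $\xi$ proves (a).

(b) Put $\psi^*(\xi)=\sup_{t,\eta}\an\eta^{d+1}|\hat\psi(t,\xi,\eta)|$. Since $\mathfrak m\le1$,
\[
|\hat h(t,\xi,\eta)|\le\sum_{\xi'}\psi^*(\xi')\int_0^t\an{\eta+\eps\xi\tau}^{-d-1}|\hat a(t-\tau,\xi-\xi')|\,d\tau.
\]
The kernel has $L^1(0,1)$ norm at most $C/(1+\eps|\xi|)$. Young's inequality in time gives
\[
(1+\eps|\xi|)^{1/2}\|\hat h(\cdot,\xi,\eta)\|_{L^2_t}\le C(1+\eps|\xi|)^{-1/2}\sum_{\xi'}\psi^*(\xi')\|\hat a(\cdot,\xi-\xi')\|_{L^2_t}.
\]
Now use $1+\eps|\xi-\xi'|\le(1+\eps|\xi|)(1+\eps|\xi'|)$ and Young's inequality in $\xi$.

(c) The Fourier coefficient of $\int\psi h\,dz$ is bounded by
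\[
C\sum_{\xi'}\psi^*(\xi')\int\an\eta^{-d-1}|\hat h(t,\xi-\xi',\eta)|\,d\eta.
\]
Use $1+\eps|\xi|\le(1+\eps|\xi'|)(1+\eps|\xi-\xi'|)$, Minkowski's inequality and the integrability of $\an\eta^{-d-1}$.

\section*{APPENDIX 2}

First we check (H3) for positive log-concave $G_0$, by the classical argument of Penrose [15]. Along a trajectory of $u$, equation (9) is the Fokker--Planck equation of the process
\[
dw=-(A+I)w\,dt+\sqrt2\,d\mathcal W,
\]
where $\mathcal W$ is Brownian motion. So $G(t,x,\cdot)$ is an invertible linear image of an initial profile, convolved with a Gaussian. Convolutions and marginals of log-concave densities are log-concave [14]. Hence the marginal $\varphi(z)$ of $G(t,x,\cdot)$ in the direction $\ee$ is positive and log-concave.

Let $z_0$ be a maximum point of $\varphi$. For $\operatorname{Re}\zeta>0$,
\[
\Phi(\zeta)=-i\int\frac{\varphi'(z)}{\zeta+iz}\,dz,\qquad
(\zeta+iz_0)\Phi(\zeta)=\int\frac{|(z-z_0)\varphi'(z)|}{\zeta+iz}\,dz.\tag{AP2-1}
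\]
The last integral has positive real part. As $\zeta\to-iz_1$ with $z_1$ real, this real part tends to $\pi|(z_1-z_0)\varphi'(z_1)|$, which is positive unless $\varphi'(z_1)=0$. In the remaining case $z_1$ is itself a maximum point, and
\[
\Phi(-iz_1)=-\int\frac{\varphi'(z)}{z-z_1}\,dz>0.
\]
So $\Phi$ has no zeros in the closed right half-plane. In particular this holds for $M$.

Next we prove (21) under (H3). By (20), $K$ and its derivatives decay faster than any power of $\sigma$, uniformly in $t,x,\ee$. Integration by parts gives
\[
\zeta^2\Phi(\zeta)=1+\int_0^\infty e^{-\zeta\sigma}K''(\sigma)\,d\sigma=1+O(1/|\zeta|).\tag{AP2-2}
\]
This proves (21) for large $|\zeta|$. For bounded $\zeta$, the function $\Phi$ is continuous and nonzero on a compact set of parameters $(\zeta,t,x,\ee)$. When $T=\infty$ we add to this set the point $t=\infty$, where $G=M$ by (20).

\section*{APPENDIX 3}

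We prove Lemma 1. Let $Z=\partial_x^\beta\partial_w^\mu$ have order at most $m$. The Laplacians in (7) commute with $Z$. The other coefficients of $L$ grow at most linearly in $w$, so
\[
|[Z,L]g|\le C_m\an w\sum_{Z'}|Z'g|,
\]
where $Z'$ runs over the derivatives of order at most $m$. Denote
\[
H=\sum_Z\Big(\|\nabla_w(W^3Zg)\|_{L^2}^2+\|\an wW^3Zg\|_{L^2}^2\Big).
\]
Apply (14) with $\ell=3$ to each $Zg$, and integrate by parts in the term $\nabla_w\cdot Z(bg)$. The commutator, this term and the source contribute at most
\[
CH^{1/2}\big(N_m(g)+Be^{-\gamma t}N_m(g)+Be^{-\gamma t}\big).
\]
Hence, for some $c_1>0$,
\[
\frac d{dt}N_m(g)^2+c_1H\le CN_m(g)^2+CB^2e^{-2\gamma t}\big(1+N_m(g)^2\big).\tag{AP3-1}
\]

For fixed $x$ and $\beta$, the norm in $w$ that occurs in $H$ has one more derivative and one more power of $w$ than the norm in $N_m$. The corresponding embedding is compact. Ehrling's lemma therefore gives, for every $c_2>0$,
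\[
N_m(g)^2\le c_2H+C(c_2)\|g\|_m^2.
\]
The constant is uniform in time, because a bounded dilation of $w$ removes $\theta$ from the weights. With $c_2$ small, (AP3-1) becomes
\[
\frac d{dt}N_m(g)^2+2N_m(g)^2\le CB^2e^{-2\gamma t}\big(1+N_m(g)^2\big).
\]
Since $\gamma<1$, Gronwall's lemma completes the proof.

\section*{APPENDIX 4}

We construct local solutions of (8) for $\nu>0$. In this appendix constants may depend on $\nu$. Consider
\[
LF=b\cdot\nabla_wF,\qquad b=-\Q\Big(2A\int wF\,dw+\eps\nabla\cdot\int w\otimes w\,F\,dw\Big).\tag{AP4-1}
\]
For $\ell=3$ the left side of (14) controls $\nabla_wh$, $\nabla_xh$ and $wh$. So the linear equation for $L$ is parabolic, and the Galerkin method solves it in each norm $N_m$. The solution of (9) is obtained from this linear equation with $\eps=0$ by letting $\nu\to0$, since the estimates of Section 3 are uniform in $\nu$.

Let $m\ge m_0$, and let $Z$ have order at most $m$. By the Leibniz rule,
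\[
Z(b\cdot\nabla_wF)=Zb\cdot\nabla_wF+\nabla_w\cdot R_Z,
\]
where $R_Z$ contains at most $m-1$ derivatives of $b$. In each product of $R_Z$, estimate the factor $b$ in $L^\infty_x$ if it carries at most $m-d-2$ derivatives, and the other factor otherwise. Sobolev embedding gives
\[
\|W^3Zb\cdot\nabla_wF\|_{L^2}\le C\big(N_m(F)+N_m(\nabla_xF)\big)N_{m-1}(F),\qquad
\|W^3R_Z\|_{L^2}\le CN_m(F)N_{m-1}(F).
\]
The same bounds hold in bilinear form for differences.

On a short time interval the first term is small in $L^1_t$ and the second in $L^2_t$. So Picard iteration converges in the energy space of (14) for $m=m_0$, on an interval that depends only on $\nu$ and a bound for $N_{m_0}(F(0))$. For larger $m$ the bounds are linear in the highest norm. The solution is therefore regular, and it continues while $N_{m_0}(F)$ is bounded.

It remains to check the constraint. Put $\varrho=\int F\,dw-1$ and $\vartheta=\nabla\cdot\int wF\,dw$. The moments of (AP4-1) give
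\[
(\partial_t+u\cdot\nabla-\nu\Delta)\varrho=-\eps\vartheta,\qquad
(\partial_t+u\cdot\nabla+1-\nu\Delta)\vartheta=-\nabla\cdot(\varrho b).\tag{AP4-2}
\]
Both functions vanish at $t=0$. The $L^2$ estimate for this linear parabolic system shows that they vanish identically. Thus $F$ solves (8).

\end{document}
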